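\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\title{Shuffling Cards with a Little Help from an Oracle:\\ How Many Calls Does a Low Memory Permutation Take?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How often must a Dealer with little memory call a pseudorandom function in order to deal $n$ cards in a random-looking order? Menuhin and Naor asked whether a constant number of calls per card is enough. We settle the question when the function is modeled as a secret random oracle with $w$-bit answers, $w\ge\log n$.

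Our main result is that a Dealer with $m$ bits of memory and $q$ calls per card generates a permutation of entropy $O(n\log(mw)+qn\log w)$. So a call is worth $O(\log w)$ bits, although it returns $w$ of them. The calls may be adaptive and amortized, and computation is free.

It follows that, for $m$ and $w$ up to a small power of $n$, a nearly uniform permutation takes $\Omega(\log n/\log w)$ calls per card. A Dealer with $\log n+2$ bits of memory matches this bound. We also determine the score in the card guessing game up to the constant in the exponent: it is $n/(mw^q)^{\Theta(1)}$, down to the unavoidable $\log n$.
\end{abstract}

\section{Introduction}

A Dealer draws the cards $1,\dots,n$ one at a time, each exactly once, and a Guesser tries to name every card before it is shown. Against a perfect shuffle the Guesser is right about $\ln n$ times. Menuhin and Naor~\cite{MN25} proved that if the Dealer has only $m\le n$ bits of memory, then the best it can do is to concede $\Theta(n/m+\log m)$ correct guesses.

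They also pointed to a way around this bound. The Dealer can store the key of a pseudorandom function (PRF) and run the shuffle of Morris and Rogaway~\cite{MR14}, at a cost of $O(\log n)$ PRF calls per card. They asked whether a low memory Dealer can manage with $O(1)$ calls per card.

There is some reason to hope so. A block cipher must evaluate each point of its permutation from scratch. A Dealer produces the points in order, so it can prepare many cards together, reuse answers, and remember which cards caused trouble. We show that these abilities save at most a constant factor, even with $n^{\Omega(1)}$ bits of memory.

\paragraph{Our Contributions:}
We replace the PRF by a truly random function with $w$-bit answers, as the security proofs of the known shuffles do. Only the Dealer may call it. Throughout, $n$ is sufficiently large, $\log n\le w\le n$, and $\alpha,\gamma,q_0>0$ are absolute constants. Section~\ref{sec:model} gives the model in full.

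\begin{theorem}[Entropy]\label{thm:entropy}
Consider a Guesser-agnostic Dealer with $m$ bits of memory and $q$ calls per card. Let $\bpi$ be its output if that is a permutation, and $\bot$ otherwise. Then
\[
H(\bpi)\le \alpha n\,\bigl(\log(mw)+q\log w\bigr).
\]
\end{theorem}

\begin{theorem}[Calls]\label{thm:calls}
If $m,w\le n^{\gamma}$, then every Guesser-agnostic Dealer whose output is within statistical distance $1/2$ of a uniform permutation makes at least $\gamma\log n/\log w$ calls per card. Conversely, a Dealer with $\log n+2$ bits of memory reaches distance $1/n$ with $O(\log n/\log w)$ calls per card.
\end{theorem}

\begin{theorem}[Score]\label{thm:score}
Against every legal Dealer with $m$ bits of memory and $q$ calls per card, some Guesser scores at least $n/(mw^{q+1})^{\alpha}$ in expectation. Conversely, for $m\ge\log n+2$ and $q\ge q_0$, there is such a Dealer against which every Guesser scores $O\bigl(n/(mw^q)^{\gamma}+\log n\bigr)$.
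\end{theorem}

For example, if $m$ and $w$ are polylogarithmic in $n$, then a nearly uniform deal takes $\Theta(\log n/\log\log n)$ calls per card. With $O(1)$ calls, a computationally unbounded Guesser names $n/\mathrm{polylog}\,n$ cards correctly.

The lower bounds are the main contribution. The matching Dealer is an adaptation of known shuffles.

\subsection{Related Work}

\paragraph{Low Memory Dealers:}
Without an oracle, Menuhin and Naor~\cite{MN25} bound the entropy by $n\log m+n$. They observe that two snapshots of the memory determine the set of cards drawn between them. With an oracle, that set depends on the oracle too, and the observation alone gives no bound. We keep their snapshots, a device that goes back to Borodin and Cook~\cite{BC82}, and their passage from entropy to guessing.

\paragraph{Shuffles from Random Functions:}
Granboulan and Pornin~\cite{GP07} evaluate a point of a random permutation with $O(\log^3 n)$ calls. The swap-or-not shuffle of Hoang, Morris and Rogaway~\cite{HMR12} led to $O(\log^2 n)$ calls~\cite{RY13}, and then to $O(\log n)$ in expectation~\cite{MR14}. The recent analysis of the Thorp shuffle~\cite{OAI26} gives $O(\log n)$ in the worst case when $n$ is a power of two. Jho and Lee~\cite{JL23} reduce the number of rounds of swap-or-not by mixing larger blocks. Our Dealer is a variant of their shuffle.

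\paragraph{Sampling with Cell Probes:}
A Dealer with no memory and no private coins is a cell-probe sampler. Viola~\cite{Vio20} conjectured that such a sampler needs $\omega(1)$ adaptive probes per output to produce a random permutation. Lower bounds for nonadaptive probes appear in~\cite{Vio20,YZ24}. The closest work to ours is by Alekseev, G\"o\"os, Myasnikov, Riazanov and Sokolov~\cite{AGMRS25}. They proved the conjecture with a bound of $(\log n)^{1/2-\epsilon}$ for $w=\log n$, even at statistical distance exponentially close to $1$. At constant distance, Theorem~\ref{thm:calls} gives the optimal bound and allows memory and amortization. Memory changes the problem considerably, since a single answer may now affect every later card. Huang~\cite{Hua26} studies the amount of shared randomness needed to sample a permutation when access to it is free.

\subsection{Results and Structure}

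\paragraph{Low Memory Dealer:}
Section~\ref{sec:upper} presents the Dealer. One answer suffices to shuffle about $\sqrt w$ positions, and $O(\log n/\log w)$ rounds of such small shuffles mix the deck.

\paragraph{Lower Bound:}
Section~\ref{sec:lower} cuts the game into epochs of $m\cdot\mathrm{poly}(w)$ turns. Given the snapshots, each epoch is a decision tree over a slightly biased oracle, and the trees output disjoint sets of cards.

For a card $j$, rank the oracle cells by the probability that the tree which draws $j$ reads them. We show that this tree must usually approach $j$ gradually. It climbs a \emph{ladder} of cells whose probabilities grow, roughly, by a factor of at most $\mathrm{poly}(w)$ per step. If trees could jump ahead, two of them could reach $j$ without having read a common cell that warns one of them off. They would then both draw $j$ more often than the snapshots can prevent.

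One ladder may serve many cards of an epoch. But such cards are predictable from one another, so they are cheap to encode. Comparing the two effects at every scale gives the entropy bound.

Several tools are borrowed. Pinning is from~\cite{Mon08,RT12}, and our coupling is a form of correlated sampling~\cite{Hol09}. The ranking of cells recalls the heavy queries of~\cite{BM09}, and the count across scales recalls the moats of~\cite{GW95}. We prove everything we need about them.

\paragraph{Connections with Cryptography:}
Section~\ref{sec:crypto} returns to PRFs and lists the limits of our results.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Entropy $H$ and $\log$ are in base $2$. The divergence $\KL$ uses natural logarithms.

\subsection{Card Guessing with an Oracle}\label{sec:model}

Let $\Sigma=\{0,1\}^w$. The \emph{oracle} $\X$ assigns an independent uniform element of $\Sigma$ to each \emph{cell} in an arbitrarily large finite set. A \emph{call} reads one cell.

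The Dealer keeps $m\ge1$ bits between turns and knows the turn number. Its initial memory may be any function of $\X$. Within a turn it may toss fresh coins, call the oracle adaptively, and use any finite amount of time and space. It chooses its card before hearing the guess of that turn. It makes \emph{$q$ calls per card} if the expected total number of calls is at most $qn$, against every Guesser.

A Dealer is \emph{Guesser-agnostic} if it ignores the guesses. Such a Dealer is allowed to fail by repeating a card. A Dealer is \emph{legal} if it never repeats a card, whatever the oracle, coins and guesses. A legal Dealer may listen to the guesses.

The Guesser sees the cards drawn so far. It has unlimited memory and time, but no access to $\X$.

\subsection{Information Theory and Probability}

We use two standard facts~\cite{CT06}. Some outcome of a random variable $\Y$ has probability at least $2^{-H(\Y)}$. Also, $H(\Y)\le\E\log(1/Q(\Y))$ for every distribution $Q$ (Gibbs' inequality).

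\begin{lemma}\label{lem:transfer}
If $\chi$ takes values in $[0,1]$, then $\E_Q\chi\le2\,\KL(P\|Q)+2\,\E_P\chi$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\KL(P\|Q)+\E_P\chi\ge-\ln\E_Q\exp(-\chi)$. Since $\exp(-\chi)\le1-\chi/2$, the right-hand side is at least $\E_Q\chi/2$.
\end{proof}

For a distribution $u$ on $\Sigma$, let $\rho(a)=2^wu(a)$. The \emph{bias} of the answer $a$ is
\[
\delta(a)=(\ln\rho(a))_++(1-\rho(a))_+ .
\]

\begin{lemma}\label{lem:bias}
$\E_{a\sim u}\,\delta(a)^2\le w\cdot\KL(u\|\unif)$.
\end{lemma}
\begin{proof}
Let $f(\rho)=\rho\ln\rho-\rho+1$. The divergence is the uniform average of $f(\rho)$, so it suffices to show $\rho\delta^2\le wf(\rho)$. For $\rho\le1$ we have $f(\rho)\ge(1-\rho)^2/2$. For $y=\ln\rho\ge0$, the inequality $\exp(-y)\ge(2-y)/(2+y)$ gives $f(\rho)\ge\rho y^2/(2+y)$. Finally, $2+y\le2+w\ln2\le w$.
\end{proof}

\section{Low Memory Dealer}\label{sec:upper}

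We place the cards in a table that is at least half empty, shuffle the table, and read it from left to right. Skipping the empty positions, as in~\cite{MSFH22}, avoids the recursion of~\cite{RY13,MR14}.

\begin{construction}[Block Dealer]
The positions are the elements of a field $\mathbb F$ of size $N$, a power of two with $2n\le N<4n$. Let $k$ be the largest power of two that is at most $\sqrt w$, and fix an additive subgroup $U\subseteq\mathbb F$ of size $k$. The cards start in $n$ fixed positions.

In each of $d$ rounds, choose a uniform key $(g_1,g_2)\in\mathbb F^2$. The map $\phi(u)=g_1u+g_2u^2$ is additive, and we call the cosets of $\phi(U)$ \emph{blocks}. Apply an independent uniform permutation to every block.

The Dealer scans the final positions in order. It traces each one back through the rounds, and draws the card found there, if any.
\end{construction}

\begin{lemma}\label{lem:mix}
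The final positions of the cards are within statistical distance $n^{3/2}k^{-d/4}$ of $n$ uniform distinct positions.
\end{lemma}
\begin{proof}
We follow the method of~\cite{HMR12,JL23}. Fix a card $i$, and condition on the keys and the trajectories of cards $1,\dots,i-1$ so far. More than half of the positions are \emph{free} of these cards. Let $v$ be the conditional distribution of the position of card $i$, minus the uniform distribution on the free positions.

A round averages $v$ over the free positions of each block. If block $W$ has $f_W$ free positions, then the new vector satisfies
\[
\|v'\|_2^2=\sum_{W:f_W>0}\frac1{f_W}\Bigl(\sum_{y\in W}v_y\Bigr)^2 .
\]
Scaling the key shows that all pairs $y\ne z$ have the same probability of sharing a block. Since $\sum_yv_y=0$, it follows that $\E\sum_W(\sum_{y\in W}v_y)^2\le\|v\|_2^2$.

Call $W$ \emph{sparse} if $f_W<(k-1)/8$, and fix a position $y$. The points $y+\phi(u)$, for $u\in U\setminus\{0\}$, are uniform and pairwise independent. By Chebyshev's inequality, at least $(k-1)/4$ choices of $u$ give a free position, except with probability $4/(k-1)$. The map $\phi$ is at most two-to-one unless the key is zero. So the block of $y$ is sparse with probability at most $5/(k-1)$.

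A sparse block contributes at most $\sum_{y\in W}v_y^2$. Altogether,
\[
\E\|v'\|_2^2\le\frac{8+5}{k-1}\,\|v\|_2^2\le k^{-1/2}\|v\|_2^2 .
\]
After $d$ rounds, $\E\|v\|_1/2\le\sqrt n\,k^{-d/4}$ by Cauchy--Schwarz. Summing over the cards proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
For $2^{-w}\le\epsilon\le1/2$ there is a legal, Guesser-agnostic Dealer with $\log n+2$ bits of memory and $O(\log(n/\epsilon)/\log w)$ calls per card, whose output is within distance $\epsilon$ of uniform.
\end{theorem}
\begin{proof}
Take $d=O(\log(n/\epsilon)/\log w)$ so that the distance in Lemma~\ref{lem:mix} is at most $\epsilon/2$. Read each key with three calls. Read each block permutation with four calls, addressed by the round and the first position of the block. As $k!\le2^w$, this samples the permutation with error at most $2^{-3w}$. There are at most $dN$ blocks, so these errors total at most $\epsilon/2$. The Dealer makes at most $7dN$ calls and stores only its place in the scan.
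\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:calls} and~\ref{thm:score}]
For Theorem~\ref{thm:calls}, take $\epsilon=1/n$.

For Theorem~\ref{thm:score}, let $b=\min\{n,w^{\lfloor q/q_0\rfloor}\}$. Split the deck into parts with sizes in $[b,2b)$. Deal the parts one after another by Theorem~\ref{thm:upper}, using separate cells and error $1/b$. If $q_0$ is large enough, this takes at most $q$ calls per card. Each part concedes $O(\log b)$ guesses, for a total of $O(n/w^{q/(4q_0)}+\log n)$.

The Dealer of~\cite{MN25} is legal, makes no calls, and concedes $O(n/m+\log n)$. The better of the two Dealers satisfies the claimed bound.
\end{proof}

\section{Lower Bound on the Number of Calls}\label{sec:lower}

Fix an epoch length $L\ge w$ with $Lw^{10}\le n$, and put $M=\lceil n/L\rceil$. Then $w^2\le M\le2n/w$. We first bound the entropy of $M$ decision trees, and return to Dealers in Section~\ref{sec:back}.

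\subsection{Forests}

\begin{definition}[Forest]
A \emph{forest} consists of a random assignment $\X$ of elements of $\Sigma$ to cells, with an arbitrary distribution $\nu$, and at most $M$ decision trees over $\X$. No tree reads a cell twice. Each leaf $C$ outputs a set $Y(C)$ of at most $L$ cards. With probability one:
\begin{itemize}
\item the outputs of the trees partition a fixed set $V\subseteq[n]$;
\item for every $j\in V$, a designated \emph{marker} cell $z_j$ is read by the tree that outputs $j$ and by no other tree.
\end{itemize}
\end{definition}

Let $\C_e$ be the leaf reached by tree $e$, and let $\Y=(Y(\C_e))_e$. The \emph{load} $\ell_c$ is the random number of trees that read cell $c$. Put
\[
\lambda_c=\E\ell_c,\qquad T=\sum_c\lambda_c,\qquad \Lambda=\E\sum_c\ell_c^3 .
\]
Both $T$ and $\sum_c\lambda_c^2$ are at most $\Lambda$. Our goal is the following.

\begin{proposition}\label{prop:forest}
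If $\KL(\nu\|\unif)\le n/w^{16}$, then $H(\Y)=O(T\log w+n\log L)$.
\end{proposition}

We identify a node $P$ of a tree with the partial assignment that leads to it. We write $c\in P$ if $c$ was read on the way to $P$, and $\nu[P]$ for the probability that $\X$ agrees with $P$.

Let $u_P$ be the conditional distribution of the cell read at $P$. If $\nu[P]=0$, take $u_P$ to be uniform. Let $\rho_P=2^wu_P$. For a leaf $C$ and $c\in C$, let $\rho_c(C)$ and $\delta_c(C)$ be the density and the bias of the answer given at the node that reads $c$.

Next we describe how two trees would behave if they interacted only through the cells they share.

\begin{definition}[Replay]
The \emph{replay} $Q_e(\cdot\mid C')$ of tree $e$ against a leaf $C'$ is the following distribution on the leaves of $e$. Walk down from the root. At a node $P$ that reads $c$, answer as $C'$ does if $c\in C'$, and otherwise sample the answer from $u_P$.
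\end{definition}

Two leaves \emph{clash} to the extent that they share a card or a biased answer:
\[
\chi(C,C')=\min\Bigl\{1,\ \mathbf 1\bigl[Y(C)\cap Y(C')\ne\emptyset\bigr]+\sum_{c\in C\cap C'}\bigl(\delta_c(C)+\delta_c(C')\bigr)\Bigr\}.
\]
The total clash under replay is
\[
\Xi=\sum_{e\ne e'}\ \E_{\C_{e'}}\ \E_{\widehat C\sim Q_e(\cdot\mid\C_{e'})}\ \chi(\widehat C,\C_{e'}).
\]
A forest is \emph{tame} if $\Lambda\le nw^6$ and $\Xi\le n/w^3$.

\subsection{Pinning a Few Trees}

To \emph{pin} a set of trees is to reveal their leaves. The union of these leaves is a partial assignment $\Z$, and revealing it conditions $\X$ exactly on agreeing with $\Z$. The other trees can skip the cells of $\Z$, and their markers are not in $\Z$. So they form a \emph{restricted forest}.

\begin{lemma}\label{lem:pin}
Suppose that $r=\KL(\nu\|\unif)\le n/w^{16}$ and $T\le nw$. There is a random choice of trees, independent of $\X$, for which $\E|\Z|\le6n/w$ and the restricted forest is tame with probability at least $1-9/w$.
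\end{lemma}
\begin{proof}
In this proof we keep pinned trees as trees that read nothing, and pad with such trees so that there are always exactly $M$. This affects none of the sums below.

\emph{Step 1: bounds that hold in every forest.} Define
\begin{align*}
\tau_e&=\E\ln\bigl(2^{w|\C_e|}\nu[\C_e]\bigr)=\E\sum_{c\in\C_e}\ln\rho_c(\C_e),\\
\tau_{e|e'}&=\E\ln\bigl(2^{w|\C_e\setminus\C_{e'}|}\nu[\C_e\mid\C_{e'}]\bigr),\\
B&=\E\sum_e\sum_{c\in\C_e}\ell_c\,\delta_c(\C_e).
\end{align*}
Thus $\tau_{e|e'}$ is the expected value of $\tau_e$ after pinning $e'$. Also, $\tau_e=\sum_P\nu[P]\,\KL(u_P\|\unif)\ge0$, where $P$ ranges over the internal nodes of $e$. Cauchy--Schwarz and Lemma~\ref{lem:bias} give
\begin{equation}\label{eq:B}
B\le\Bigl(\Lambda\cdot w\sum_e\tau_e\Bigr)^{1/2}.
\end{equation}

Let $\Delta_{e,e'}\ge0$ be the expected divergence of the true law of $\C_e$ given $\C_{e'}$ from the replay. The replay gives $\C_e$ probability $\prod_{c\in\C_e\setminus\C_{e'}}2^{-w}\rho_c(\C_e)$. Therefore
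\[
\Delta_{e,e'}=\tau_{e|e'}-\tau_e+\E\sum_{c\in\C_e\cap\C_{e'}}\ln\rho_c(\C_e).
\]
Summed over all pairs $(e,e')$, including $e=e'$, the last term is at most $B$.

Under the true law, different trees never share a card, so $\sum_{e\ne e'}\E\chi(\C_e,\C_{e'})\le2B$. Applying Lemma~\ref{lem:transfer} for each $e$, $e'$ and $\C_{e'}$, we obtain
\begin{equation}\label{eq:Xi}
\Xi\le2\sum_{e,e'}\Delta_{e,e'}+4B\le2\sum_{e,e'}(\tau_{e|e'}-\tau_e)+6B .
\end{equation}

\emph{Step 2: how many trees to pin.} Pin independent uniform trees one after another, and let $\Z_s$ be the assignment after $s$ steps. Put $h_s=\E\ln(2^{w|\Z_s|}\nu[\Z_s])$. For fixed trees, this is the divergence between the laws of $\Z_s$ under $\nu$ and under the uniform distribution. Hence $0\le h_s\le r$.

Let $a_s=h_{s+1}-h_s$. In the forest restricted by $\Z_s$,
\[
a_s=\frac1M\,\E\sum_e\tau_e\ge0,\qquad a_{s+1}=\frac1{M^2}\,\E\sum_{e,e'}\tau_{e|e'} .
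\]
Let $s_0=\lceil M/w^2\rceil$. Since $\sum_sa_s\le r$, some $s_1\in[2s_0,3s_0)$ has $a_{s_1}\le r/s_0$. Choose $s$ uniformly from $[s_0,s_1)$ and let $\Z=\Z_s$. Then $\E a_s\le r/s_0$, and $\E(a_{s+1}-a_s)\le r/s_0^2$ by telescoping. In the restricted forest this says that
\[
\E\sum_e\tau_e\le w^2r,\qquad\E\sum_{e,e'}(\tau_{e|e'}-\tau_e)\le w^4r .
\]

\emph{Step 3: loads.} A cell of load $\ell$ stays outside $\Z$ with probability at most $\exp(-\ell/w^2)$. Also $\ell^2\exp(-\ell/w^2)\le w^4$. So the restricted forest has $\E\Lambda\le w^4T\le nw^5$.

Now \eqref{eq:B} and Cauchy--Schwarz give $\E B\le w^4\sqrt{nr}\le n/w^4$, and \eqref{eq:Xi} gives $\E\Xi\le8n/w^4$. Markov's inequality bounds the probability that the forest is not tame by $1/w+8/w$. Finally, $\E|\Z|\le3s_0T/M\le6n/w$.
\end{proof}

\subsection{Groups, Leaders and Ladders}

We now fix a tame forest. For a card $j\in V$ and a cell $c$, define
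\[
p_c^j=\Pr[\text{the tree that outputs $j$ reads $c$}],\qquad\kappa(j,j')=\sum_cp_c^j\,p_c^{j'} .
\]
A tree outputs at most $L$ cards, so
\begin{equation}\label{eq:mass}
\sum_jp_c^j\le L\lambda_c\qquad\text{and}\qquad\sum_{j,j'}\kappa(j,j')\le L^2\Lambda .
\end{equation}
Since $p_{z_{j'}}^{j'}=1$, the term of the marker $z_{j'}$ shows that
\begin{equation}\label{eq:together}
\Pr[\text{$j$ and $j'$ are output by the same tree}]\le\kappa(j,j').
\end{equation}

Set $K=w^9$ and $\theta_0=1/(Lw^{10})$. A node $P$ is \emph{light} if $\nu[P]>0$ and $\sum_{c\in P}(1+\lambda_c)\le1/\theta_0$. We have $\E\sum_e\sum_{c\in\C_e}(1+\lambda_c)\le2\Lambda$. So the expected number of cards output at leaves that are not light is at most $2\Lambda L\theta_0\le n/w$.

Fix a \emph{scale} $0<\theta\le\theta_0$. A cell $c$ is \emph{near} card $j$ if $p_c^j\ge\theta^4$, and \emph{close} to $j$ if $p_c^j\ge\theta$. Cards $j$ and $j'$ are \emph{linked} if $\kappa(j,j')\ge\theta^9$.

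\begin{definition}[Groups and leaders]
The \emph{groups} of a light leaf $C$ are the connected components of the graph of links on $Y(C)$. The path to $C$ reads a cell close to each $j\in Y(C)$, since it reads $z_j$. The \emph{leader} of a group is the card for which this first happens earliest, with ties going to the smaller card. As an exception, a group has no leader if the first cell of the path is near one of its cards. The \emph{rungs} of a leader $j$ are the cells near $j$ that the path reads before its first cell close to $j$.
\end{definition}

Two cards near the same cell are linked. So every cell is near cards of at most one group of $C$. This has three consequences:
\begin{enumerate}
\item[(G1)] At most one group of $C$ has no leader.
\item[(G2)] No cell is near two leaders of $C$.
\item[(G3)] Every rung $c$ satisfies $\theta^4\le\max_{j\in Y(C)}p_c^j<\theta$.
\end{enumerate}
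For (G3), a rung is not near any card of another group. By the choice of the leader, it is not close to any card of its own group.

We want to show that leaders have many rungs. Let $\tilde p_c^{\,j}\le p_c^j$ be the probability that the tree which outputs $j$ reads $c$ and has $j$ as a leader. Define the \emph{weight} of a cell and the \emph{footprint} of a node by
\[
\omega_c^j=\tilde p_c^{\,j}\cdot\mathbf 1[c\text{ is near }j]+\frac\theta L\cdot\mathbf 1[c\text{ is close to }j],\qquad
F_j(P)=\theta^3+\sum_{c\in P}\tilde p_c^{\,j}.
\]
By (G2), the first term of $\omega_c^j$ sums over $j$ to at most $\lambda_c$. By \eqref{eq:mass}, so does the second. Hence
\begin{equation}\label{eq:weight}
\sum_j\omega_c^j\le2\lambda_c .
\end{equation}
This bound does not involve $L$, which is why the memory will not affect the value of a call.

\begin{definition}[Jump]
A light node $P$ other than the root is a \emph{jump for $j$} if the cell $c$ read at $P$ satisfies $\omega_c^j\ge K\,F_j(P)$. In that case $c$ is near $j$.
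\end{definition}

\begin{lemma}\label{lem:ladder}
If $j$ is a leader of $C$ and the path to $C$ has no jump for $j$, then $j$ has at least $\log(1/\theta)/\log(K+1)$ rungs.
\end{lemma}
\begin{proof}
Suppose that $j$ has $t$ rungs, and follow $F_j$ up to the node $P$ that reads the first cell $c$ close to $j$. The root reads no cell near $j$, and all nodes on the path are light.

The footprint starts at $\theta^3$. Cells that are not near $j$ add at most $\theta^4/\theta_0\le\theta^3$ in total. Each rung multiplies the footprint by at most $K+1$, since there is no jump. So $F_j(P)\le2\theta^3(K+1)^t$.

The node $P$ is not a jump either, and thus $\theta/L\le\omega_c^j<K\,F_j(P)$. As $2KL\le1/\theta$, we get $(K+1)^t\ge1/\theta$.
\end{proof}

\subsection{Jumps Are Rare}

Let $\eta_j$ be the probability that $j$ is a leader in the tree that outputs it, and that the path of this tree contains a jump for $j$.

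\begin{lemma}\label{lem:jump}
$\sum_j\eta_j\le n/w$.
\end{lemma}
\begin{proof}
We run two trees privately until they jump for $j$, and then let them share their randomness. By Cauchy--Schwarz they often both output $j$. We then charge this event to $\Xi$.

\emph{Step 1: walks.} Let $\mathcal J_j$ be the set of jumps for $j$, in all trees, that have no earlier jump for $j$ on their path. Let $x$ be a uniformly random assignment to the cells, called the \emph{environment}. A \emph{$j$-walk} descends a tree in two phases.
\begin{itemize}
\item Until it reaches a node of $\mathcal J_j$, it samples each answer from $u_P$ using its own coins.
\item From that node on, at a node $P$ that reads $c$, it \emph{copies} $x_c$ with probability $\min\{1,\rho_P(x_c)\}$. Otherwise it \emph{redraws}, sampling an answer with probability proportional to $(\rho_P-1)_+$.
\end{itemize}
In the second phase, the answer $a$ is copied with probability $2^{-w}\min\{1,\rho_P(a)\}$ and redrawn with probability $2^{-w}(\rho_P(a)-1)_+$. These sum to $u_P(a)$. So a walk in tree $e$ ends at a leaf distributed exactly as $\C_e$. Given that leaf $C$, a cell $c\in C$ was redrawn with probability at most $(1-1/\rho_c(C))_+\le\delta_c(C)$.

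The walk \emph{succeeds} if it passes through $\mathcal J_j$ and ends at a leaf where $j$ is a leader. Let $W_j(x)$ be the sum, over the trees, of the probability of success given $x$. Then $\E W_j=\eta_j$, and therefore
\begin{equation}\label{eq:square}
\eta_j^2\le\E W_j^2=\sum_{e,e'}\Pr[\text{a $j$-walk in $e$ and a $j$-walk in $e'$ both succeed}].
\end{equation}
Here the two walks share $x$ and have independent coins.

Suppose both succeed. Let $P,P'\in\mathcal J_j$ be their jumps, and let $C,C'$ be their leaves. Call the pair \emph{tangled} if at least one of the following holds:
\begin{enumerate}
\item[(T1)] $C'$ reads a cell of $P$.
\item[(T2)] A leader of $C'$ other than $j$ is near a cell of $P$.
\item[(T3)] $C$ reads a cell of $P'$.
\end{enumerate}

\emph{Step 2: tangled pairs.} Fix $P\in\mathcal J_j$. The first walk reaches $P$ with probability $\nu[P]$. This event depends only on its own coins, so it is independent of the second walk.

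Summed over $e'$, the probability that the second walk succeeds and satisfies (T1) is at most $\sum_{c\in P}\tilde p_c^{\,j}$.

For (T2), \eqref{eq:mass} and lightness show that at most $\sum_{c\in P}L\lambda_c/\theta^4\le\theta^{-6}$ cards are near a cell of $P$. Another leader of $C'$ is not linked to $j$. By \eqref{eq:together}, each card not linked to $j$ is output together with $j$ with probability less than $\theta^9$. So (T2) contributes at most $\theta^3$.

The two bounds add up to $F_j(P)$, which is at most $\omega_c^j/K$ for the cell $c$ read at $P$. The sum of $\nu[P]$ over all nodes that read $c$ is $\lambda_c$. Condition (T3) is symmetric to (T1). By \eqref{eq:weight}, the contribution of tangled pairs to \eqref{eq:square}, summed over $j$, is at most
\begin{equation}\label{eq:tangled}
\frac2K\sum_j\sum_c\lambda_c\,\omega_c^j\le\frac{4\Lambda}K .
\end{equation}

\emph{Step 3: untangled pairs.} A jump is never a root, so $e=e'$ implies (T1). Thus we may fix $e\ne e'$.

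Condition on the second walk, that is, on its leaf $C'$ and on which cells it copied or redrew. The cells of $x$ remain independent. Those outside $C'$ are uniform, and the copied ones agree with $C'$. At a cell outside $C'$, the first walk therefore answers according to $u_P$, in either phase. This is just what the replay does.

We couple the first walk with a replay as follows. Sample $\widehat C\sim Q_e(\cdot\mid C')$. For every $c\in\widehat C\cap C'$, toss an independent coin that says ``decline'' with probability $(1-\rho_c(\widehat C))_+\le\delta_c(\widehat C)$. The first walk follows $\widehat C$ until it comes to a cell $c\in C'$ such that
\begin{enumerate}
\item[(a)] one of the two walks reads $c$ in its first phase, or
\item[(b)] the second walk redrew $c$, or
\item[(c)] the coin of $c$ says ``decline''.
\end{enumerate}
We call this a \emph{split}. From a split on, the first walk continues according to its own conditional law. The coupling is valid, because if (a) and (b) fail then $x_c$ is the answer in $C'$, and the coin is exactly the decision not to copy it.

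Suppose that both walks succeed and are untangled. A split of type (a) would imply (T1) or (T3). So either there is a split of type (b) or (c), or there is no split. In the last case $\widehat C=C$, and both $\widehat C$ and $C'$ output $j$. Given $\widehat C$ and $C'$, a union bound shows that one of these possibilities occurs with probability at most $\chi(\widehat C,C')$.

Moreover, no split occurs before $P$, since $C'$ reads no cell of $P$. So the pair $(\widehat C,C')$ lies in the following event $A_j$:
\begin{quote}
$j$ is a leader of $C'$, the path to $\widehat C$ passes through some $P\in\mathcal J_j$, and no other leader of $C'$ is near a cell of $P$.
\end{quote}
Hence the probability of an untangled successful pair is at most $\E[\mathbf 1_{A_j}\,\chi(\widehat C,C')]$. The law of $(\widehat C,C')$ does not depend on $j$.

The events $A_j$ are disjoint. Indeed, suppose that $A_j$ and $A_{j'}$ hold for $j\ne j'$, with nodes $P$ and $P''$ on the path to $\widehat C$. If $P=P''$, then the cell read there is near two leaders of $C'$, contrary to (G2). If, say, $P''$ comes first, then the cell read at $P''$ belongs to $P$ and is near $j'$, contrary to $A_j$. So untangled pairs contribute at most $\Xi$, summed over all $j$, $e$ and $e'$.

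\emph{Step 4: conclusion.} By \eqref{eq:square}, \eqref{eq:tangled} and tameness,
\[
\sum_j\eta_j^2\le\frac{4\Lambda}K+\Xi\le\frac{5n}{w^3}\le\frac n{w^2}.
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Encoding the Cards}

\begin{lemma}\label{lem:tame}
A tame forest satisfies $H(\Y)=O(T\log w+n\log L)$.
\end{lemma}
\begin{proof}
Use the scales $\theta_i=\theta_0^{4^i}$ for $0\le i\le I$, where $I$ is the first index with $\theta_I\le1/n$. Since $\theta_0\ge1/n$, we have $\sum_i\log(1/\theta_i)\le6\log n\le6w$.

Let $G_i$ be the expected total number of groups at scale $\theta_i$, and let $T_i$ be the expected total number of rungs. By (G1) and Lemma~\ref{lem:jump}, in expectation at least $G_i-M-n/w\ge G_i-3n/w$ groups have a leader with no jump. Lemma~\ref{lem:ladder} then gives
\[
(G_i-3n/w)\log(1/\theta_i)\le T_i\log(K+1).
\]
By (G2), a read is a rung of at most one leader at each scale. By (G3), it is a rung at no more than one scale, since the intervals $[\theta_i^4,\theta_i)$ are disjoint. Thus $\sum_iT_i\le T$, and
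\begin{equation}\label{eq:groups}
\sum_{i=0}^IG_i\log(1/\theta_i)\le T\log(K+1)+18n .
\end{equation}

We now describe $\Y$. At each light leaf, choose a spanning tree of links for each group at scale $\theta_0$. Join these by further links to span the groups at scale $\theta_1$, and so on. The number of links added at step $i\ge1$ is at most the number of groups at scale $\theta_{i-1}$. Each of them has $\kappa\ge\theta_i^9=\theta_{i-1}^{36}$.

Choose a root in each final group, and make every card at a leaf that is not light a root as well. Each root names the decision tree that outputs it. Every other card names its parent. This description determines $\Y$.

Let $\kappa_j=\sum_{j'}\kappa(j,j')$. Apply Gibbs' inequality with a product distribution in which card $j$ names each decision tree with probability $1/(2M)$, and each parent $j'$ with probability $\kappa(j,j')/(2\kappa_j)$. We get
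\begin{align*}
H(\Y)\le{}& n+\sum_j\log(1+\kappa_j)+9n\log(1/\theta_0)\\
&+36\sum_{i<I}G_i\log(1/\theta_i)+(G_I+n/w)\log n .
\end{align*}
By concavity and \eqref{eq:mass}, $\sum_j\log(1+\kappa_j)\le n\log(1+L^2w^6)$. So the first line is $O(n\log L)$. The second line is $O(T\log w+n)$, by \eqref{eq:groups} and $\log n\le\log(1/\theta_I)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
If $T>nw$, then $H(\Y)\le n\log n\le T$. Otherwise, pin as in Lemma~\ref{lem:pin}. Given the choice of trees, the answers that make up $\Z$ form a prefix-free code for it. So revealing $\Z$ costs at most $w\,\E|\Z|\le6n$ bits of entropy.

Restricted forests that are not tame contribute at most $(9/w)\,n\log n\le9n$. To the tame ones we apply Lemma~\ref{lem:tame}. Its bound is linear in the number of reads, and restricting does not increase that number on average.
\end{proof}

\subsection{Back to the Dealer}\label{sec:back}

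A Dealer that listens to the guesses might use them as extra memory. We prevent this by guessing rarely. Call a Guesser \emph{quiet} if it is \emph{active} in each turn independently with probability $\beta=w^{-18}$, and otherwise guesses card $1$. When active, it guesses a function of the earlier cards and of which earlier turns were active.

\begin{lemma}\label{lem:dealer}
Suppose that a Dealer with $m$ bits of memory and $q$ calls per card is either Guesser-agnostic or legal, and plays against a quiet Guesser. Then $H(\bpi)=O(n\log(mw)+qn\log w)$.
\end{lemma}
\begin{proof}
Take $L=mw^{17}$. If $Lw^{10}>n$, the bound follows from $H(\bpi)\le n\log n$. Otherwise, cut the game into $M$ epochs of at most $L$ turns. Let $\bS$ list the memory states at the beginnings of the epochs, so that $H(\bS)\le mM\le2n/w^{17}$. Let $\R$ be the coins of both players. As $\R$ is independent of $\X$,
\[
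H(\bpi)=I(\bpi;\X)+H(\bpi\mid\X)\le H(\bpi\mid\R)+H(\bS)+H(\bpi\mid\X,\bS).
\]

\emph{The term $H(\bpi\mid\R)$.} Let $\bsig$ consist of $\bS$, the guesses in the active turns, and a bit that says whether $\bpi=\bot$. Then
\[
H(\bsig\mid\R)\le2n/w^{17}+\beta n\log n+1\le4n/w^{17}.
\]
Given $\R$, the value $\bsig$ is a function of $\X$. Conditioning on a value of probability $p$ leaves $\X$ with divergence $\ln(1/p)$ from uniform. By Markov's inequality, this exceeds $n/w^{16}$ with probability at most $4/w$. Such values contribute at most $4n$ to the entropy.

Fix $\R$ and any other value of $\bsig$ with $\bpi\ne\bot$. Add $n$ independent uniform cells to serve as markers. Let tree $e$ simulate epoch $e$ from its state in $\bS$, with the given coins and guesses, skipping repeated calls. It then reads the markers of the cards it drew. These trees form a forest, so Proposition~\ref{prop:forest} applies.

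On average the trees read at most $qn+n$ cells. The order of the cards within the epochs takes at most $n\log L$ more bits. Hence $H(\bpi\mid\R)=O(n\log L+qn\log w)$.

\emph{The term $H(\bpi\mid\X,\bS)$.} Fix $\X$ and $\bS$. For a legal Dealer we argue as in~\cite{MN25}. Given two executions with these values, we can replace an epoch of the first by the same epoch of the second. The result is again an execution, so it repeats no card. Thus the set of cards drawn in each epoch is determined, and the entropy is at most $n\log L$.

For a Guesser-agnostic Dealer, the coins $\R_1,\dots,\R_M$ that it uses in the epochs remain independent. Write $\R_{-e}$ for all of them except $\R_e$. Given $\R_{-e}$, either $\bpi=\bot$ or epoch $e$ deals the missing cards in some order. By independence,
\[
H(\bpi)=\sum_eI(\bpi;\R_e\mid\R_{<e})\le\sum_eI(\bpi;\R_e\mid\R_{-e})\le M\log(L!+1)=O(n\log L).\qedhere
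\]
\end{proof}

Theorem~\ref{thm:entropy} is the Guesser-agnostic case of this lemma.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:calls}]
Let $p_\pi=\Pr[\bpi=\pi]$. Distance at most $1/2$ means that $\sum_\pi\min\{p_\pi,1/n!\}\ge1/2$, where the sum is over permutations. If $p_\pi\le1/3$, then $p_\pi\log(1/p_\pi)\ge\min\{p_\pi,1/n!\}\log n!$. At most two permutations have $p_\pi>1/3$. Hence
\[
H(\bpi)\ge(1/2-2/n!)\log n!\ge\tfrac13\,n\log n .
\]
Theorem~\ref{thm:entropy} now gives $\tfrac13\log n\le\alpha(2\gamma\log n+q\log w)$. Any $\gamma\le1/(9\alpha)$ yields the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:score}]
Define a quiet Guesser turn by turn. When active, it names the most likely next card, given the earlier cards and the earlier active turns. This is the myopic Guesser of~\cite{MN25}, used sparingly.

Let $H_t$ be the entropy of card $t$ given the earlier cards. Whether turn $t$ is active is independent of this card and of the past. Since conditioning does not increase entropy, Jensen's inequality shows that the guess is correct with probability at least $\beta2^{-H_t}$. By Jensen's inequality again, the expected score is at least
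\[
\beta\sum_t2^{-H_t}\ge\beta n\,2^{-H(\bpi)/n}.
\]
By Lemma~\ref{lem:dealer}, this is at least $n/(mw^{q+1})^\alpha$ for a large enough constant $\alpha$.
\end{proof}

\section{Back to Cryptography: Are Constantly Many Calls Enough?}\label{sec:crypto}

Consider a PRF whose key and output have $w$ bits, and a Dealer with $\mathrm{poly}(w)$ bits of memory. The answer depends on the size of the deck.

If $n\le\mathrm{poly}(w)$, then $O(1)$ amortized calls per card suffice. Theorem~\ref{thm:upper} achieves any fixed inverse-polynomial error, to which one adds the advantage against the PRF. It achieves negligible error with any unbounded number of calls per card.

If $n$ is superpolynomial in $w$, then $\Omega(\log n/\log w)=\omega(1)$ calls per card are necessary. This holds for every construction that is statistically secure once the PRF is replaced by a truly random function. It does not cover a Dealer that obtains hardness from its computation between calls. Some such restriction is needed, since that Dealer could evaluate a second PRF by itself and make no calls at all.

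Our proof loses a constant factor in front of $\log m$, so it says nothing once $m$ exceeds a small power of $n$.

\medskip\noindent
{\bf Question:} Is $H(\bpi)\le n\log m+O((q+1)n\log w)$? This would give a lower bound for all $m\le n^{1-\epsilon}$.

\medskip\noindent
We also leave open the other cryptographic question of~\cite{MN25}, whether one-way functions are necessary for an efficient Dealer to beat the bound $n/m$ against efficient Guessers.

\begin{thebibliography}{99}\small
\bibitem{AGMRS25} Y.~Alekseev, M.~G\"o\"os, K.~Myasnikov, A.~Riazanov and D.~Sokolov. Sampling permutations with cell probes is hard. arXiv:2512.02724, 2025.
\bibitem{BM09} B.~Barak and M.~Mahmoody-Ghidary. Merkle puzzles are optimal. CRYPTO, 2009.
\bibitem{BC82} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 1982.
\bibitem{CT06} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}. Wiley, 2006.
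\bibitem{GW95} M.~Goemans and D.~Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
\bibitem{GP07} L.~Granboulan and T.~Pornin. Perfect block ciphers with small blocks. FSE, 2007.
\bibitem{HMR12} V.~T.~Hoang, B.~Morris and P.~Rogaway. An enciphering scheme based on a card shuffle. CRYPTO, 2012.
\bibitem{Hol09} T.~Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory of Computing}, 2009.
\bibitem{Hua26} H.~Huang. Shared randomness and parallel rounds in permutation sampling. arXiv:2611.01028, 2026.
\bibitem{JL23} N.-S.~Jho and J.~Lee. Partition and mix: generalizing the swap-or-not shuffle. \emph{Designs, Codes and Cryptography} 91(6), 2023.
\bibitem{MN25} B.~Menuhin and M.~Naor. Shuffling cards when you are of very little brain: low memory generation of permutations. arXiv:2505.01287, 2025.
\bibitem{MSFH22} R.~Mitchell, D.~Stokes, E.~Frank and G.~Holmes. Bandwidth-optimal random shuffling for GPUs. \emph{ACM Trans. Parallel Comput.}, 2022.
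\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem{MR14} B.~Morris and P.~Rogaway. Sometimes-recurse shuffle: almost-random permutations in logarithmic expected time. EUROCRYPT, 2014.
\bibitem{OAI26} OpenAI. Optimal-order mixing of the Thorp shuffle. Preprint, github.com/openai/math, 2026.
\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA, 2012.
\bibitem{RY13} T.~Ristenpart and S.~Yilek. The mix-and-cut shuffle: small-domain encryption secure against $N$ queries. CRYPTO, 2013.
\bibitem{Vio20} E.~Viola. Sampling lower bounds: Boolean average-case and permutations. \emph{SIAM J. Comput.}, 2020.
\bibitem{YZ24} H.~Yu and W.~Zhan. Sampling, flowers and communication. ITCS, 2024.
\end{thebibliography}

\end{document}
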